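# When is the giant local? Giant components of locally generated random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Build a graph from the randomly weighted complete graph, or from a configuration model, by any asymptotically local rule. The rule may be non-monotone, have unbounded range, and create short cycles. We prove that, up to deleting $o(n)$ vertices, the giant components correspond one-to-one to the non-hyperfinite ergodic components of the local limit, with matching densities. This gives a necessary and sufficient condition, on the limit alone, for the survival probability to be robustly the density of the giant. As an application we solve the giant component problem for the Erlang Weighted Tree, with no moment assumption.

## 1. Background

In the La–Kabkab graph [15], the edges of $K_n$ have i.i.d. costs and each vertex $v$ has a budget $d_v$. An edge $uv$ is kept if it is among the $d_u$ cheapest at $u$ and among the $d_v$ cheapest at $v$.

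Moharrami, Subramanian, Liu and Sundaresan [18] identified its local limit, the Erlang Weighted Tree (EWT). They showed that the survival probability bounds the density of the largest component from above. Assuming an exponential moment, they found the survival criterion. They ask whether the upper bound is attained (their Open Problem 3) and whether the moment assumption can be relaxed (Open Problem 4).

The first question is a case of a basic one: *when does a local limit determine the giant?* The best results I know are the following. All references are from memory.

* The giant is known for particular models, notably configuration models [19] and inhomogeneous random graphs [4]. For the La–Kabkab graph, the connectivity threshold at budgets of order $\log n$ is known [9].
* Van der Hofstad [11] gives a general necessary and sufficient condition: two vertices with large components should usually be connected. This is a non-local condition on the finite graphs, which must be proved separately for each model.
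* For independent percolation on expanders, uniqueness and locality results hold [1, 2, 3]. The locality proofs use sprinkling, which is not directly available when adding one edge can destroy others.
* On the infinite side, Chifan and Ioana [7] proved that a subrelation of a Bernoulli shift splits into a hyperfinite part and countably many ergodic parts. Csóka, Mester and Pete [8] give quantitative versions, with finite counterparts bounding the density of subgraphs of average degree above 2.

The decomposition in Theorem 1 below is the analogue of Chifan and Ioana's. **The main new result is that each non-hyperfinite ergodic part becomes exactly one giant component of the finite graph.** To my knowledge, neither this nor its application, Theorem 3, was known.

## 2. Results

### Hosts

We use either of two hosts on $[n]$. In both, the vertices carry independent uniform marks $\xi_v\in[0,1]$.

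* **(MF)** The complete graph with independent exponential edge costs of mean $n$. Its limit $T$ is the Poisson weighted infinite tree, in which the costs from each vertex to its children form a rate-one Poisson process.
* **(CM)** The configuration multigraph, where the empirical degree law converges, together with its mean, to a law with mean in $(0,\infty)$. Vertices are also labelled by their degrees. Here $T$ is the unimodular Galton–Watson tree.

The marked tree $T$, with root $o$, satisfies the mass transport principle
$$\mathbb E\sum_v f(T,o,v)=\mathbb E\sum_v f(T,v,o)\qquad(f\ge0).$$
An *event* $A$ is a measurable property of the rooted labelled tree up to isomorphism. We identify it with the vertex set $\{v:(T,v)\in A\}$. By mass transport, a null event is a.s. an empty set.

For $k\ge1$, form $B_n^k$ from the host, and $T^k$ from $T$, by rounding marks and costs down to multiples of $2^{-k}$ and discarding edges of cost at least $k$. The *$r$-ball* of $v$ consists of the vertices at distance at most $r$ and the edges with an end at distance less than $r$. Its rooted labelled isomorphism class is the *$(k,r)$-type* of $v$. We use the standard law of large numbers:

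> **(LLN)** The proportion of vertices of each type converges in probability to the probability of that type in $T$.

Random sets $S_n\subset[n]$ are *negligible* if $\mathbb E|S_n|=o(n)$. They may depend on all the randomness. "Whp" means with probability tending to 1.

A *cylinder* $C$ is an event determined by a $(k,r)$-type, and it defines a set $C_n\subset[n]$. Cylinders generate all events. Every event $A$ therefore has a *trace* $A_n\subset[n]$ such that
$$|A_n\triangle C_n|/n\to\mathbb P(A\triangle C)\quad\text{in probability, for every cylinder }C.$$
To construct it, approximate $A$ by cylinders, slowly in $n$. Up to negligible sets, traces are unique and respect finite Boolean operations.

### Locally generated graphs

A *factor* is a locally finite graph $H$ on $V(T)$ that is a measurable, isomorphism-equivariant function of the unrooted labelled tree. It need not be a subgraph of $T$.

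A *finite rule* $\Phi$, with parameters $k,r\ge 1$, equivariantly turns a level-$k$ labelled graph into a graph on the same vertices. The output neighbours of $v$ must lie in, and be determined by, the $r$-ball of $v$. Write $\Phi_n=\Phi(B_n^k)$ and $\Phi_\infty=\Phi(T^k)$.

For graphs on $[n]$, let $\Delta(G,G')$ be the proportion of vertices whose neighbour sets differ. For factors, let $\Delta$ be the probability that the neighbour sets of $o$ differ.

**Definition.** Random graphs $G_n$ on $[n]$ are *generated by $H$* if for every $\varepsilon>0$ there is a finite rule $\Phi$ with
$$\Delta(H,\Phi_\infty)\le\varepsilon,\qquad \limsup_n\mathbb E\,\Delta(G_n,\Phi_n)\le\varepsilon .$$

Examples include sparse Erdős–Rényi graphs, stochastic block models, mean-field nearest-neighbour graphs, and factor-of-i.i.d. percolations on random regular multigraphs.

An event $E$ is *invariant* if a.s. no edge of $H$ joins $E$ to its complement. An invariant event $E$ is:

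* an *atom* if $\mathbb P(E)>0$ and every invariant subevent has probability $0$ or $\mathbb P(E)$;
* *hyperfinite* if there are events $S$ of arbitrarily small probability such that $H[E\setminus S]$ a.s. has only finite components.

Let $\mathcal C_i(G)$ be the $i$th largest component of $G$. Let $G-S$ be $G$ with all edges at $S$ removed.

**Theorem 1.** *Let $G_n$ be generated by $H$. Up to null sets, the probability space is the disjoint union of a hyperfinite invariant event $E^0$ and at most countably many non-hyperfinite atoms $E^1,E^2,\dots$. Order these so that $\theta_i=\mathbb P(E^i)$ is non-increasing, with $\theta_i=0$ after the list ends.*

*(a) For each atom $E^i$, one component of $G_n$ contains all but a negligible part of $E^i_n$. The same holds in $G_n-S_n$ for every negligible $S_n$.*

*(b) For each atom $E^i$ there is a constant $K_i$ such that, outside a negligible set, any two vertices of $E^i_n$ are within distance $K_i\log n$ in $G_n$.*

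*(c) For some negligible $S_n$, we have $|\mathcal C_i(G_n-S_n)|/n\to\theta_i$ in probability for every $i\ge1$.*

The deletion in (c) is needed, because one extra edge can merge two giants.

Let $E^\infty$ be the event that the cluster of $o$ in $H$ is infinite, and put $\theta=\mathbb P(E^\infty)$.

**Corollary 2.** *If $\theta=0$, then $|\mathcal C_1(G_n)|/n\to0$ in probability. If $\theta>0$, the following are equivalent:*

1. *$E^\infty$ is a non-hyperfinite atom.*
2. *For every negligible $S_n$, $|\mathcal C_1(G_n-S_n)|/n\to\theta$ and $|\mathcal C_2(G_n-S_n)|/n\to0$ in probability.*

Both obstructions occur. A random 2-regular graph has a hyperfinite limit. The monochromatic edges of a randomly 2-coloured $G(n,3/n)$ give two atoms and two giants. The corollary says that there is no other obstruction.

### The La–Kabkab graph

Let $(p_j)_{j\ge1}$ be any probability distribution. Put
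$$e_j(z)=\frac{e^{-z}z^{j-1}}{(j-1)!},\qquad g=\sum_{j\ge2}p_je_{j-1},\qquad \mathcal Af(z)=\int_0^zf,$$
$$\beta=\sup\Big\{\int_0^\infty g\,(\mathcal Af)^2:\int_0^\infty f^2=1\Big\}\in[0,\infty].$$

**Theorem 3.** *Let $G_n$ be the La–Kabkab graph, with empirical budget distribution converging weakly to $(p_j)$. Let $\theta$ be the survival probability of the EWT. Then*
$$|\mathcal C_1(G_n)|/n\to\theta,\qquad |\mathcal C_2(G_n)|/n\to0\qquad\text{in probability},$$
*and $\theta>0$ if and only if $\beta>1$. These limits are unchanged by deleting any negligible set. When $\theta>0$, typical distances in the giant are $O(\log n)$.*

*In particular, a constant budget $d$ produces a giant if and only if $d\ge3$.*

As a map from $L^2(dx)$ to $L^2(g\,dz)$, $\mathcal A$ has squared norm $\beta$, and $\mathcal A\mathcal A^*$ has kernel $\min(z,z')$. Thus $\beta$ equals the eigenvalue $\beta_0$ of [18] under their moment assumption. Theorem 3 solves their Open Problem 3 and the extinction part of Open Problem 4.

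**Idea of the proof.** Connectivity is unstable, since one edge can change it for a positive fraction of all pairs. We replace the connectivity matrix by the solution of a strongly convex problem, which is stable. A swapping argument shows that every stable equivariant matrix is local. Ergodicity then makes our matrix nearly constant on an atom, and non-hyperfiniteness makes the constant positive. But the matrix vanishes between different components.

## 3. Preliminaries

Given a finite rule and $L\ge2$, call a vertex *light* if its $2r$-ball has fewer than $L$ edges. Keep only the output edges with two light ends. The result is a finite rule of radius $3r$, which we call *bounded*, with parameters $(k,r,L)$. It has two properties.

* **(B1)** Output degrees are at most $L$. Each output edge joins light vertices at input distance at most $r$.
* **(B2)** Altering input edges within a set of at most four vertices changes the output neighbours of only $O_{r,L}(1)$ vertices.

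For (B2), a lost edge has a light end at distance less than $2r$ from the altered set. All vertices on a connecting geodesic have fewer than $L$ neighbours, so there are boundedly many such ends. Gained edges are symmetric.

By (LLN), $\Delta(\Phi_n,\Phi'_n)\to\Delta(\Phi_\infty,\Phi'_\infty)$ in probability for any two finite rules. The triangle inequality gives, for every finite rule,
$$\Delta(G_n,\Phi_n)\to\Delta(H,\Phi_\infty)\quad\text{in probability}.\tag{1}$$
Letting $L\to\infty$ shows that the right side can be made arbitrarily small with a bounded rule.

Write $N_G(S)$ for the set of vertices having a neighbour in $S$.

**Lemma 4.** *(i) For every $\varepsilon>0$ there is $L$ such that whp $|N_{G_n}(S)|\le\varepsilon n+L|S|$ for all $S\subset[n]$, and $\mathbb P(N_H(S))\le\varepsilon+L\,\mathbb P(S)$ for all events $S$. In particular, $G_n-S_n$ is generated by $H$ whenever $S_n$ is negligible.*

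*(ii) The graph $G_n$, marked by the traces of finitely many events, converges locally in probability to $H$ marked by those events.*

*Proof.* (i) Take a bounded rule with $\Delta(H,\Phi_\infty)<\varepsilon$. A vertex of $N_{G_n}(S)$ either has different neighbours in $\Phi_n$ or belongs to $N_{\Phi_n}(S)$. Use (1) and (B1). On $T$, use mass transport in place of counting.

(ii) Fix a radius $t$. Approximate $H$ by a finite rule and the events by cylinders. The vertices at which an approximation errs have arbitrarily small density, in $G_n$ and in $H$. By (i), applied $t$ times, so do the vertices within distance $t$ of an error. Every other marked $t$-ball agrees with its approximation, which is determined by a type. Apply (LLN). ∎

On any locally finite graph, define a symmetric Markov matrix $W$ by
$$W(u,v)=\frac1{2\max(\deg u,\deg v)}\qquad(u\sim v),$$
with the remaining mass on the diagonal. It is lazy, so its spectrum lies in $[0,1]$.

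For $H$, mass transport makes $W$ a self-adjoint operator on $L^2(\mathbb P)$, again with spectrum in $[0,1]$. Moreover,
$$\langle f,(I-W)f\rangle=\tfrac12\,\mathbb E\sum_vW(o,v)\big(f(T,o)-f(T,v)\big)^2.$$
So its fixed vectors are exactly the invariant functions. By the spectral theorem, for every atom $E$ and event $C$,
$$1_EW^t1_C\to\mathbb P(C\mid E)\,1_E\quad\text{in }L^2\text{ as }t\to\infty.\tag{2}$$

## 4. Non-hyperfinite parts cannot be shattered

The next two lemmas are versions of known arguments, due to Kaimanovich [12] and Burton and Keane [6] respectively.

**Lemma 5.** *Let $E$ be invariant and not hyperfinite. There are an event $R\subset E$ of positive probability and constants $D,h>0$ such that, almost surely, all vertices of $R$ have $H$-degree at most $D$, and every finite $F\subset R$ sends at least $h|F|$ edges to $R\setminus F$.*

*Proof.* Choose $h>0$ so that no event of probability at most $2h$ breaks $H[E]$ into finite components. Choose $D$ with $\mathbb P(\deg o>D)\le h$, and let $R_0=E\cap\{\deg\le D\}$.

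Let $U_1,U_2,\dots$ list all finite unions of rational intervals, each infinitely often. At stage $i$, consider the finite components $F$ of $H[\{v\in R_{i-1}:\xi_v\in U_i\}]$. Remove those sending fewer than $h|F|$ edges to $R_{i-1}\setminus F$, and call the remainder $R_i$. Put the ends in $F$ of these edges into a set $S$.

Mass transport gives $\mathbb P(S)\le h$. Every edge between different removed sets has an end in $S$. Hence $R=\bigcap_i R_i$ has positive probability, by the choice of $h$.

If a finite subset of $R$ violated the conclusion, so would one of its components $F$. By local finiteness, $F$ would send fewer than $h|F|$ edges to $R_i\setminus F$ for all large $i$. The marks are distinct, so infinitely many $U_i$ contain the marks of $F$ and none of the marks of its outside neighbours. Thus $F$ would have been removed. ∎

A *trifurcation* is a vertex whose removal splits its cluster into at least three infinite parts.

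**Lemma 6.** *A hyperfinite invariant event $E$ a.s. contains no trifurcation.*

*Proof.* Suppose $H[E\setminus S]$ has finite components, and let $F$ be one of them. In a spanning tree of $F$, take the smallest subtree containing $F\cap N_H(S)$. Every trifurcation in $F\setminus N_H(S)$ has degree at least three in this subtree, whose leaves lie in $N_H(S)$. So $F$ contains at most $2|F\cap N_H(S)|$ trifurcations.

By mass transport, the probability that $o$ is a trifurcation in $E$ is at most $\mathbb P(S)+2\mathbb P(N_H(S))$. By Lemma 4(i), this can be made arbitrarily small. ∎

**Lemma 7.** *Let $E$ be invariant and not hyperfinite. There are $c,\delta>0$ such that whp, for every $S$ with $|S|\le cn$, the graph $G_n[E_n\setminus S]$ has a component of size at least $\delta n$.*

*Proof.* Take $R,D,h$ from Lemma 5. After a negligible change, $R_n\subset E_n$ and all vertices of $R_n$ have degree at most $D$. Set
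$$c=\frac{h\,\mathbb P(R)}{4(D+h)}.$$
Choose a bounded rule, with parameters $(k,r,L)$, such that $\Delta(H,\Phi_\infty)<c$. Put $\eta=c/(3L^2)$ and $K=\lceil1/\eta\rceil$.

For some $\delta_0>0$, whp every set of $m\le\delta_0n$ vertices of degree at most $2L$ in $B_n^k$ spans at most $(1+\eta)m$ edges. Indeed, in either host a given set violates this with probability at most $K_0^m(m/n)^{(1+\eta)m}$, for a constant $K_0$. The union bound is
$$\sum_{1\le m\le\delta_0n}\big(eK_0(m/n)^\eta\big)^m=o(1)$$
when $\delta_0$ is small.

Any connected such set can be broken into components of size at most $K$ by removing at most $3\eta m$ vertices. For $m\le K$ there is nothing to do. Otherwise, remove at most $\eta m+1$ vertices to leave a forest. Then repeatedly remove a deepest vertex whose subtree has more than $K$ vertices. This happens at most $m/K$ times.

Put $\delta=\delta_0/L$, and suppose that $S$ violates the lemma. Add to $S$ the vertices at which $G_n$ and $\Phi_n$ differ. Whp there are at most $cn$ of these.

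Let $F$ be a component of $G_n[R_n\setminus S]$ with at least two vertices, and let $F^+$ be its $r$-neighbourhood in $B_n^k$. By (B1), $F^+$ is connected, its degrees are at most $2L$, and $|F^+|\le L|F|\le\delta_0n$. Break up $F^+$ as above. Then delete from $F$ every vertex within $B_n^k$-distance $r$ of a removed vertex.

The $r$-ball of each vertex of $F^+$ has at most $L$ vertices, so we delete at most $3\eta L^2|F|=c|F|$ vertices. Each surviving edge in $F$ corresponds to a surviving path in $F^+$. Hence the surviving components have size at most $K$.

We have found $S'$ with $|S'|\le3cn$ such that all components of $G_n[R_n\setminus S']$ have size at most $K$. By Lemmas 4(ii) and 5, only a negligible set of vertices lies in a connected $F\subset R_n$ of size at most $K$ that sends fewer than $h|F|$ edges to $R_n\setminus F$. Counting edges into $S'\cap R_n$ gives, whp,
$$h\big(\mathbb P(R)-3c-o(1)\big)\le3cD.$$
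This contradicts the choice of $c$. ∎

## 5. Stable equivariant matrices are local

For vectors and matrices indexed by $[n]$, put
$$|x|^2=\frac1n\sum_zx_z^2,\qquad\|X\|^2=\frac1{n^2}\sum_{u,z}X_{uz}^2.$$
For a sequence of random matrices, put $\|X\|_*=\limsup_n(\mathbb E\|X\|^2)^{1/2}$.

Call $X$ *local* if it can be approximated arbitrarily well in $\|\cdot\|_*$ by matrices
$$Y=\sum_{a=1}^m1_{C^a_n}\,y_a^{\mathsf T}.\tag{3}$$
Here $C^1,\dots,C^m$ is a fixed partition into cylinders, and the $y_a\in[0,1]^n$ are arbitrary random vectors. In words, vertices with the same type have nearly the same row.

An *elementary change* of $B_n^k$ alters the state of one pair in (MF), or exchanges the partners of two half-edges in (CM).

**Lemma 8.** *Let $X=X(B_n^k)$ have entries in $[0,1]$ and be equivariant under relabelling of vertices. Suppose every elementary change gives $\|X-X'\|^2\le\kappa/n$, with $\kappa$ independent of $n$. Then $X$ is local.*

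*Proof.* Let $x_u$ be row $u$. A *site* is a pair of vertices in (MF) and a half-edge in (CM). Let $N$ be the number of sites. Define the influence of site $e$ on row $u$ as follows.

* In (MF), $V_e(u)=\mathbb E_e|x_u-\mathbb E_ex_u|^2$, where $\mathbb E_e$ integrates only over the state of $e$.
* In (CM), $V_e(u)=N^{-1}\sum_{e'}|x_u-x_u^{ee'}|^2$, where the superscript means that the partners of $e$ and $e'$ are exchanged. If they are equal or matched to each other, nothing changes.

In (MF), two independent states of a pair differ with probability at most $2k/n$. In (CM), $N=\Theta(n)$. So in both cases there is a constant $\kappa'$ such that, for every configuration and every site,
$$\frac1n\sum_uV_e(u)\le\frac{\kappa'}N.\tag{4}$$

Define the *layer* $\Lambda_r(u)$ as follows. In (MF), it is the set of pairs whose nearer end is at distance exactly $r$ from $u$. In (CM), it is the set of half-edges at vertices at distance $r$ that are not part of an edge of the $r$-ball. For fixed $u$, the layers are disjoint. Therefore
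$$I_r:=\frac1n\sum_u\sum_{e\in\Lambda_r(u)}V_e(u)\qquad\text{satisfies}\qquad\sum_{r\ge1}I_r\le\kappa'.\tag{5}$$

Fix $r\ge1$ and a $(k,r)$-type $b$ of positive probability in $T$. Let $U_b$ be the set of vertices of that type. We claim that
$$\mathbb E\frac1{n^2}\sum_{u,u'\in U_b}|x_u-x_{u'}|^2\le4\,\mathbb E\frac1{n^2}\sum_{u,u'\in U_b}\ \sum_{e\in\Lambda_r(u)\cup\Lambda_r(u')}V_e(u)+o(1).\tag{6}$$

*Proof of (6) in (MF).* Pairs $u,u'$ whose balls share a vertex contribute $o(1)$. For any other pair, condition on the two balls, on all rounded marks, and on the states of all pairs disjoint from both balls.

The balls determine every pair with an end at distance less than $r$ from $u$ or $u'$. The remaining *free* pairs lie in $\Lambda_r(u)\cup\Lambda_r(u')$. They do not affect the balls, so they are conditionally independent, with their original laws.

Exchange the two balls by an isomorphism, fixing all other vertices. This preserves the conditional law. Thus, for $z$ outside the balls, $X_{uz}$ and $X_{u'z}$ have the same conditional distribution. Under the conditioning,
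$$\mathbb E(X_{uz}-X_{u'z})^2\le4\operatorname{Var}X_{uz}.\tag{7}$$
The Efron–Stein inequality bounds this variance by the sum, over free pairs, of the expected one-coordinate variances. Average over $z$. The boundedly many $z$ inside the balls contribute $O(1/n)$, and (6) follows.

*Proof of (6) in (CM).* Choose an additional uniform half-edge $e'$, and put $\Omega=\Lambda_r(u)\cup\Lambda_r(u')\cup\{e'\}$. Except for an expected proportion $o(1)$ of triples $(u,u',e')$, the balls are disjoint, $e'$ lies outside them, and no two members of $\Omega$ are partners.

For such a triple, condition on the rounded marks, the balls, the set of partners of $\Omega$, and the rest of the matching. The bijection from $\Omega$ to its partner set is uniform. Exchanging the balls again preserves the conditional law, so (7) holds.

Replace Efron–Stein by the star-transposition inequality [10]: for any function $f$ of a uniform bijection on $\Omega$,
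$$\operatorname{Var}f\le\frac12\sum_{e\in\Omega\setminus\{e'\}}\mathbb E(f-f^{ee'})^2.$$
(It holds because the sum of the transpositions $(e\,e')$ has integer eigenvalues, and its top eigenspace consists of the constants.) Averaging over $z$ and $e'$ gives (6).

*Conclusion.* For $u'\in U_b$ we have $|\Lambda_r(u')|=O(N/n)$. Summing first over $u$ and using (4), the terms of (6) with $e\in\Lambda_r(u')$ contribute $O(1/n)$.

Let $\bar x_b$ be the mean row on $U_b$, and let $I_{r,b}$ be the contribution of $U_b$ to $I_r$. Then (6) becomes
$$2\,\mathbb E\Big[\frac{|U_b|}n\cdot\frac1n\sum_{u\in U_b}|x_u-\bar x_b|^2\Big]\le4\,\mathbb E\Big[\frac{|U_b|}n\,I_{r,b}\Big]+o(1).$$
The factor $|U_b|/n$ converges in probability to a positive constant, and the other factors are bounded. Hence
$$\mathbb E\frac1n\sum_{u\in U_b}|x_u-\bar x_b|^2\le2\,\mathbb EI_{r,b}+o(1).$$

Choose finitely many types of total probability at least $1-\varepsilon$. Replace their rows by the corresponding means, and all other rows by zero. This gives a matrix $Y^{(r)}$ of the form (3) with
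$$\mathbb E\|X-Y^{(r)}\|^2\le2\,\mathbb EI_r+\varepsilon+o(1).$$
By (5), for each $n$ some $r\le r_0$ has $\mathbb EI_r\le\kappa'/r_0$. Use that $r$, with the common refinement of the $r_0$ cylinder partitions. Since $r_0$ and $\varepsilon$ are arbitrary, $X$ is local. ∎

## 6. Proof of Theorem 1

### A stable substitute for connectivity

We use the familiar principle that strongly convex regularisation gives stability (see, for example, [5]).

For a partition $\pi$ of $[n]$, let $\partial_G(\pi)$ be the proportion of vertices with a $G$-neighbour in another block. For a probability measure $\mu$ on partitions, put
$$Q^\mu_{uv}=\mu(u,v\text{ are in the same block}),\qquad\partial_G(\mu)=\int\partial_G(\pi)\,d\mu(\pi).$$
For $M\ge1$, minimise
$$F_{G,M}(\mu)=\|Q^\mu\|^2+M\,\partial_G(\mu).$$
The minimum $m(G,M)$ is attained and is non-decreasing in $M$. The one-block partition shows that $m(G,M)\le1$.

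**Lemma 9.** *All minimisers give the same matrix $Q(G,M)$, which is therefore equivariant in $G$. Moreover:*

1. $\|Q(G,M)-Q(G',M)\|^2\le M\Delta(G,G')$.
2. $\|Q(G,M')-Q(G,M)\|^2\le m(G,M')-m(G,M)$ *for $M'\ge M$.*
3. *Every minimiser has $\partial_G(\mu)\le1/M$, and $\|(I-W)Q(G,M)\|^2\le1/M$.*
4. *$Q(G,M)_{uv}=0$ if $u$ and $v$ lie in different components of $G$.*

*Proof.* Write $F=F_{G,M}$. Then
$$F((1-t)\mu+t\nu)=(1-t)F(\mu)+tF(\nu)-t(1-t)\|Q^\nu-Q^\mu\|^2.$$
If $\mu$ is a minimiser, letting $t\downarrow0$ gives
$$\|Q^\nu-Q^\mu\|^2\le F(\nu)-F(\mu).\tag{8}$$
This proves uniqueness, and also item 2 because $F_{G,M}\le F_{G,M'}$. For item 1, add the inequalities (8) for $G$ and $G'$, and use $|\partial_G-\partial_{G'}|\le\Delta(G,G')$.

The first part of item 3 follows from $m\le1$. For a single partition $\pi$, row $u$ of $(I-W)Q^\pi$ vanishes unless $u$ has a neighbour in another block. Hence $\|(I-W)Q^\pi\|^2\le\partial_G(\pi)$, and Jensen's inequality gives the second part.

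For item 4, refine every partition by the components of $G$. This leaves $\partial_G$ unchanged, sets the entries between components to zero, and changes no other entry. By minimality, those entries were already zero. ∎

### The decomposition

The invariant $\sigma$-field has at most countably many atoms and a non-atomic remainder $A$. Suppose $A$ is not hyperfinite, and take $\delta$ from Lemma 7. Split $A$ into finitely many invariant events of probability less than $\delta$. By Lemma 4(ii), deleting a negligible set separates their traces from one another. This contradicts Lemma 7.

A countable disjoint union of hyperfinite invariant events is hyperfinite. So we may take $E^0$ to be the union of $A$ and the hyperfinite atoms.

### Part (a)

Let $E$ be a non-hyperfinite atom, and put
$$Z_n=n^{-2}\,\#\{(u,v)\in E_n\times E_n:\ u,v\text{ lie in different components of }G_n\}.$$
It suffices to prove $\mathbb EZ_n\to0$, because
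$$|E_n|^2-n^2Z_n=\sum_{\mathcal C}|\mathcal C\cap E_n|^2\le|E_n|\max_{\mathcal C}|\mathcal C\cap E_n|.$$

From any subsequence, pass to a further one along which $\mathbb E\,m(G_n,M)$ converges for every integer $M$. Call the limit $m(M)$, and work along this subsequence. Put
$$\gamma(M)=\sup_{M'}m(M')-m(M),\qquad Q_M=Q(G_n,M).$$
Then $\gamma(M)\to0$. By Lemma 9(2),
$$\|Q_{M'}-Q_M\|_*\le\sqrt{\gamma(M)}\qquad(M'\ge M).\tag{9}$$

**Step 1: $Q_M$ is local.** For a bounded rule $\Phi$, Lemma 9(1) and (B2) show that Lemma 8 applies to $Q(\Phi_n,M)$. By Lemma 9(1) and (1), these local matrices approximate $Q_M$ arbitrarily well.

**Step 2: $Q_M$ is nearly constant on $E_n\times E_n$.** Let $\Pi$ be multiplication by $1_{E_n}$, and let $J$ be the orthogonal projection onto the multiples of $1_{E_n}$. For a cylinder $C$, Lemma 4(ii) gives
$$\mathbb E\big|(\Pi W^t-J)1_{C_n}\big|^2\ \longrightarrow\ \mathbb E\big[1_E\,(W^t1_C-\mathbb P(C\mid E))^2\big].$$
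By (2), the right side tends to zero as $t\to\infty$. Hence $\|(\Pi W^t-J)Y\|_*\to0$ for every $Y$ of the form (3). The operator norm of $\Pi W^t-J$ is at most 2, so Step 1 gives the same conclusion for $Q_M$.

Now write
$$(\Pi-J)Q_M=\Pi(I-W^t)(Q_M-Q_{M'})+\Pi(I-W^t)Q_{M'}+(\Pi W^t-J)Q_M.$$
By (9), the first term has $\|\cdot\|_*$ at most $\sqrt{\gamma(M)}$. By Lemma 9(3), the second has $\|\cdot\|_*$ at most $t/\sqrt{M'}$. Let $M'\to\infty$ and then $t\to\infty$. We obtain
$$\|(\Pi-J)Q_M\|_*\le\sqrt{\gamma(M)}.$$
Since $Q_M$ is symmetric,
$$\|\Pi Q_M\Pi-JQ_MJ\|_*\le2\sqrt{\gamma(M)}.\tag{10}$$
On $E_n\times E_n$, every entry of $JQ_MJ$ equals the mean $q$ of $Q_M$ over that set.

**Step 3: the constant is positive, uniformly in $M$.** Take $c,\delta$ from Lemma 7, and let $M\ge2/c$. By Lemma 9(3), a minimiser gives probability at least $1/2$ to partitions with $\partial_{G_n}(\pi)\le c$.

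For such a partition, delete the vertices with a neighbour in another block. Every remaining component lies in one block. On the high-probability event of Lemma 7, some block therefore contains at least $\delta n$ vertices of $E_n$. Thus $q\ge\delta^2/2$ whp.

**Step 4: conclusion.** By Lemma 9(4), every pair counted by $Z_n$ gives an entry $-q$ in the matrix in (10). Therefore
$$\limsup_n\mathbb EZ_n\le16\,\gamma(M)/\delta^4.$$
Let $M\to\infty$. The original subsequence was arbitrary, so $\mathbb EZ_n\to0$.

By Lemma 4(i), the same proof applies to $G_n-S_n$. This proves (a).

### Part (b)

We first extract an expander by a standard procedure (compare [13]). Take $c,\delta$ from Lemma 7 for $E=E^i$, and put $\eta=c/(1+\log_2(1/\delta))$.

Start with the single piece $E_n$. Suppose a piece $U$ of size at least $\delta n$ has a nonempty subset $F$, with $|F|\le|U|/2$, having fewer than $\eta|F|$ neighbours in $U\setminus F$. Delete those neighbours and split off $F$ as a new piece. Repeat while possible.

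Each vertex belongs to such an $F$ at most $1+\log_2(1/\delta)$ times, so at most $cn$ vertices are deleted. By Lemma 7, whp a piece $U$ of size at least $\delta n$ remains. Its balls grow by a factor $1+\eta$ until they cover more than half of it. Hence its diameter is $O(\log n)$.

For some $1\le t\le\sqrt{\log n}$, at most $n/\lfloor\sqrt{\log n}\rfloor$ vertices lie at distance exactly $t$ from $U$. Delete them and apply (a). The component containing almost all of $E_n$ meets $U$ whp, so it lies within distance $t$ of $U$. This proves (b).

### Part (c)

Take the traces $E^i_n$ to be disjoint. Given $\varepsilon>0$, choose $m$ with $\sum_{i>m}\theta_i\le\varepsilon$. Choose an event $S$ with $\mathbb P(S)\le\varepsilon$ and an integer $K$ such that all components of $H[E^0\setminus S]$ have size at most $K$. This is possible by first making the components finite and then adding the very large ones to $S$.

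Delete the trace of $S$ and all vertices outside $E^0_n\cup\dots\cup E^m_n$. By Lemma 4(ii), after a further negligible deletion every component has size at most $K$ or lies in one $E^i_n$ with $i\ge1$.

Let $\varepsilon\to0$ sufficiently slowly with $n$. The total deleted set is then negligible, and $K=o(n)$. By (a), each fixed $E^i_n$ contains one component of density tending to $\theta_i$, and the rest of it is negligible. For fixed $\ell$, the sets $E^i_n$ with $i>\ell$ have total asymptotic density at most $\sum_{i>\ell}\theta_i$. Letting $\ell\to\infty$ proves (c). ∎

*Proof of Corollary 2.* By Lemma 4(ii), the proportion of vertices in components of size at least $K$ converges to the probability that the root cluster has size at least $K$. So, for each $\varepsilon>0$, whp $|\mathcal C_1|+|\mathcal C_2|\le(\theta+\varepsilon)n$. This also holds after negligible deletions.

This settles the case $\theta=0$ and, with (a), shows that 1 implies 2. Every non-hyperfinite atom lies in $E^\infty$. So if 1 fails, then $\theta_1<\theta$, and (c) shows that 2 fails. ∎

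## 7. Proof of Theorem 3

### 7.1 The graph is locally generated

Use host (MF). Let $\chi$ be the quantile function of $(p_j)$, with $\chi(0)=1$. Relabel the budgets, independently of the costs, so that $d_v=\chi(\xi_v)$ outside a negligible set. This is possible because both empirical distributions converge to $(p_j)$ in total variation. Let $H$ be the bilateral rule on $T$, with budgets $\chi(\xi_v)$.

At level $k$, let $\tilde d_v$ be $\chi$ of the rounded mark. Keep an edge of $B_n^k$ if, at each end $v$, fewer than $\tilde d_v$ edges have strictly smaller rounded cost. This is a finite rule. It gives the correct neighbours of $u$ provided that:

* $u$ has at least $d_u$ edges of cost below $k$;
* $\tilde d=d$ at $u$ and at its $d_u$ nearest vertices;
* none of its $d_u$ cheapest edges has the same rounded cost as an adjacent edge.

The budgets are tight, the relevant costs converge to distinct Poisson points, and $\chi$ is locally constant almost everywhere. So the failure probability for a uniform $u$ tends to zero as $n\to\infty$ and then $k\to\infty$. The same holds on $T$. Thus $G_n$ is generated by $H$.

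For a copy of $T$ with root budget $d$, let $\tau(T)$ be the $d$th smallest child cost. Define the *planted cluster* $\mathcal K(T)$ recursively. It contains the root. For each of the $d-1$ cheapest child edges, with cost $x$ and subtree $T'$, it contains that edge and $\mathcal K(T')$ if $x<\tau(T')$.

The definition of $H$ gives the following property.

> **(G)** Join the roots of $T_1$ and $T_2$ by an edge of cost $x$. The edge belongs to $H$ exactly when $x<\min(\tau(T_1),\tau(T_2))$. Its cluster then consists of that edge, $\mathcal K(T_1)$ and $\mathcal K(T_2)$.

Given $d=j$, the threshold $\tau$ has density $e_j$. Given also $\tau$, the $j-1$ cheaper costs, in random order, are independent and uniform on $[0,\tau]$. The cluster of $o$ is built in the same way, using $d$ edges at the root. This is the EWT of [18].

### 7.2 The survival criterion

Let $s(x)=\mathbb P(\tau>x,\ |\mathcal K|=\infty)$ and $\phi=\mathcal As$. The function $s$ is continuous and non-increasing. For $0\le f\le1$, put
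$$\Psi f(x)=\sum_jp_j\int_x^\infty e_j(z)\Big[1-\Big(1-\frac{\mathcal Af(z)}z\Big)^{j-1}\Big]dz.$$
Let $s_0(x)=\mathbb P(\tau>x)$. Then $\Psi^ts_0(x)$ is the probability that $\tau>x$ and $\mathcal K$ reaches depth $t$. So $\Psi^ts_0\downarrow s$ and $s=\Psi s$. Since $\Psi$ is monotone and $\Psi f\le s_0$, the inequality $f\le\Psi f$ implies $f\le s$. Also,
$$\theta=\sum_jp_j\int_0^\infty e_{j+1}(z)\big[1-(1-\phi(z)/z)^j\big]dz.$$
Thus $\theta>0$ exactly when $s\not\equiv0$.

**Suppose $\beta>1$.** We truncate, as in [4]. Put $g_L=1_{[0,L]}\sum_{j=2}^Lp_je_{j-1}$. By monotone convergence, the corresponding constant $\beta_L$ exceeds 1 for some $L$.

The operator $f\mapsto\int_x^\infty g_L\,\mathcal Af$ has the bounded, nonnegative, compactly supported kernel $\int_{\max(x,y)}^\infty g_L$. It therefore has a nonzero eigenfunction $0\le f\le1$ with eigenvalue $\beta_L$. For $y\le\varepsilon$ and $j\le L$, we have $1-(1-y)^{j-1}\ge(1-L\varepsilon)(j-1)y$. Hence, for small $\varepsilon$,
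$$\Psi(\varepsilon f)\ge(1-L\varepsilon)\beta_L\,\varepsilon f\ge\varepsilon f.$$
So $s\not\equiv0$.

**Suppose $s\not\equiv0$.** Then $\phi>0$ on $(0,\infty)$. Define
$$a(z)=\frac1{\phi(z)}\sum_jp_je_j(z)\big[1-(1-\phi(z)/z)^{j-1}\big],$$
$$a_1(z)=\sum_{j\ge2}p_je_j(z)\frac{j-1}z\,(1-\phi(z)/z)^{j-2}=e^{-\phi(z)}g(z-\phi(z)).$$
Then $s(x)=\int_x^\infty a\phi$. A binomial variable $Y$ satisfies $\mathbb P(Y=1)\le\mathbb P(Y\ge1)\le\mathbb EY$. It follows that, on $(0,\infty)$,
$$a_1\le a\le g,\qquad\text{with both inequalities strict if }\mathbb P(d\ge3)>0.\tag{11}$$

If $\mathbb P(d\ge3)=0$, then $g\le e^{-z}$. The Hilbert–Schmidt bound for the kernel $\min(z,z')$ then gives
$$\beta\le2^{-1/2}.\tag{12}$$

To prove $\beta>1$, we may assume $\beta<\infty$. Testing with $f=x^{-1/2}1_{[0,x]}$ gives $\int_x^\infty g\le\beta/x$. This integral is the probability that a sum of $d-1$ unit exponentials exceeds $x$. Hence $s(x)\le\mathbb P(\tau>x)\le2\beta/x+e^{-x/2}$, and so $s\in L^2$. Tonelli's theorem gives
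$$\int s^2=\int a\phi^2\le\int g\phi^2\le\beta\int s^2.$$
Thus $\beta\ge1$, so $\mathbb P(d\ge3)>0$ by (12). By (11) the first inequality is then strict, and $\beta>1$.

For a constant budget $d\ge3$, testing the kernel $\min(z,z')$ against the constant function gives
$$\beta\ge\int_0^\infty e^{-2z}(1+z)^2\,dz=\tfrac54.$$
Together with (12), this proves the assertion about constant budgets.

From now on assume $\theta>0$. The inequalities in (11) are then strict.

### 7.3 Infinite clusters are not hyperfinite

Let $u(x)$ be the probability that $\tau>x$ and $\mathcal K$ has exactly one infinite ray from its root. Put $\psi=\mathcal Au\le\phi$. Conditioning on the children gives $u(x)=\int_x^\infty a_1\psi$. Applying Tonelli in two ways,
$$\int a\,\phi\psi=\int su=\int a_1\phi\psi.$$

These integrals are finite. Indeed, $\phi$ and $z-\phi$ are non-decreasing, $g\le1$, $\int g\le1$, and $\phi^2e^{-\phi}\le1$. Writing $dz=d\phi+d(z-\phi)$ gives
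$$\int a_1\phi\psi\le\int\phi^2e^{-\phi}g(z-\phi)\,dz\le\int\phi^2e^{-\phi}\,d\phi+\int g(z-\phi)\,d(z-\phi)\le3.$$
Since $a_1<a$, we conclude that $\psi\equiv0$, and so $u\equiv0$.

Almost surely, then, every infinite planted cluster in $T$ splits into at least two infinite branches. Applying this twice shows that an infinite root cluster contains a trifurcation. By Lemma 6, no invariant subevent of $E^\infty$ of positive probability is hyperfinite.

It also follows that the walk $W$ is a.s. transient on $E^\infty$. Otherwise, apply Lemma 5 to the invariant event that the cluster is infinite and recurrent. We obtain a subgraph with bounded degrees, positive isoperimetric constant, and conductances at least $1/(2D)$. Such a network is transient, contradicting Rayleigh monotonicity [16, Chapters 2 and 6].

### 7.4 The event $E^\infty$ is an atom

As in the work of Lyons and Schramm [17], we read an invariant property along a random walk.

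Let $A\subset E^\infty$ be invariant. Choose cylinders $C^j$, of radii $r_j$, with $\mathbb P(A\triangle C^j)\le2^{-j}$. Let $(X_t)$ be the walk $W$ started at $o$. Then $(T,X_t)$ has the law of $(T,o)$. By transience, choose times $t_j$ with
$$\mathbb P\big(E^\infty,\ \operatorname{dist}(o,X_{t_j})\le r_j+j\big)\le2^{-j}.$$
By Borel–Cantelli, a.s. on $E^\infty$,
$$1_A(T,o)=\lim_j1_{C^j}(T,X_{t_j}),\qquad\operatorname{dist}(o,X_{t_j})-r_j\to\infty.\tag{13}$$

Let $T_v$ be the subtree at a child $v$ of $o$, and let $w_{ov}$ be the cost of the edge $ov$. The Mecke formula for the Poisson process of children says that, for $f\ge0$ and independent copies $T_1,T_2$ of $T$,
$$\mathbb E\sum_{v\text{ child of }o}f(w_{ov},T\setminus T_v,T_v)=\int_0^\infty\mathbb Ef(x,T_1,T_2)\,dx.\tag{14}$$
So almost-sure statements about $T$ hold for the joined tree in (G), rooted at either end, for almost every $(x,T_1,T_2)$.

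Suppose the joining edge belongs to $H$. Start the walk at the root of $T_1$. Consider the event that it immediately moves to a child in $T_1$ and never returns. By (G), the law of the walk restricted to this event depends only on $T_1$.

Call $T_1$ *escaping* if this event has positive probability. In that case, let $\alpha(T_1)$ be the conditional expectation of $\limsup_j1_{C^j}(T_1,X_{t_j})$ given this event.

Along such a walk, the balls inspected in (13) eventually lie inside $T_1$ and avoid its root. So, for almost every joined tree in which the edge belongs to $H$ and $T_1$ is escaping,
$$1_A=\alpha(T_1).\tag{15}$$
The same holds for $T_2$, and $1_A$ has the same value at both ends of the edge.

For almost every pair $T_1,T_2$, the interval $0<x<\min(\tau(T_1),\tau(T_2))$ has positive length. Hence $\alpha(T_1)=\alpha(T_2)$ for almost every pair of *independent* escaping trees. So $\alpha$ is a.s. constant.

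On $E^\infty$, transience implies that some $H$-neighbour $v$ of $o$ has an escaping subtree $T_v$. By (14) and (15), $1_A$ is a.s. constant on $E^\infty$.

Thus $E^\infty$ is an atom, and by §7.3 it is not hyperfinite. Corollary 2, Theorem 1(b) and §7.2 now give Theorem 3. ∎

## References

1. Y. Alimohammadi, C. Borgs, A. Saberi, *Locality of random digraphs on expanders*, Ann. Probab. (2023).
2. N. Alon, I. Benjamini, A. Stacey, *Percolation on finite graphs and isoperimetric inequalities*, Ann. Probab. (2004).
3. I. Benjamini, A. Nachmias, Y. Peres, *Is the critical percolation probability local?*, Probab. Theory Related Fields (2011). See also [14].
4. B. Bollobás, S. Janson, O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Structures Algorithms (2007).
5. O. Bousquet, A. Elisseeff, *Stability and generalization*, J. Mach. Learn. Res. (2002).
6. R. Burton, M. Keane, *Density and uniqueness in percolation*, Comm. Math. Phys. (1989).
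7. I. Chifan, A. Ioana, *Ergodic subequivalence relations induced by a Bernoulli action*, Geom. Funct. Anal. (2010).
8. E. Csóka, P. Mester, G. Pete, *Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations*, preprint.
9. H. Dabirian, V. Subramanian, *Connectivity of a family of bilateral agreement random graphs*, preprint (2023).
10. L. Flatto, A. Odlyzko, D. Wales, *Random shuffles and group representations*, Ann. Probab. (1985).
11. R. van der Hofstad, *The giant in random graphs is almost local*, arXiv (2021).
12. V. Kaimanovich, *Amenability, hyperfiniteness, and isoperimetric inequalities*, C. R. Acad. Sci. Paris (1997).
13. M. Krivelevich, *Finding and using expanders in locally sparse graphs*, SIAM J. Discrete Math. (2018).
14. M. Krivelevich, E. Lubetzky, B. Sudakov, *Asymptotics in percolation on high-girth expanders*, Random Structures Algorithms (2020).
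15. R. La, M. Kabkab, *A new random graph model with self-optimizing nodes: connectivity and diameter*, Internet Math. (2015).
16. R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press (2016).
17. R. Lyons, O. Schramm, *Indistinguishability of percolation clusters*, Ann. Probab. (1999).
18. M. Moharrami, V. Subramanian, M. Liu, R. Sundaresan, *The Erlang Weighted Tree, a new branching process*, arXiv:2002.03993.
19. M. Molloy, B. Reed, *The size of the giant component of a random graph with a given degree sequence*, Combin. Probab. Comput. (1998).
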